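\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\aabs}[1]{\left\|#1\right\|}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\title{Null X-ray transforms beyond product geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that integrals over null geodesics determine a function, and a symmetric tensor field of any order up to the natural gauge, on compact pseudo-Riemannian manifolds of signature $(n_1,n_2)$, $n_1,n_2\geq2$, that carry a suitable convex function.
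The metric is only assumed to be smooth.
If $n_1,n_2\geq3$, any strictly pseudoconvex function will do.
In the remaining signatures we require that the tangent spaces of the level sets contain null planes, and we allow the level sets to be null hypersurfaces.
This contains Ilmavirta's theorem on products of non-positively curved simple manifolds and extends it to all nearby metrics.
The main step is a unique continuation theorem for the transport equation.
It is proved by blowing up to a model geometry, which for a null hypersurface is a Penrose limit.
\end{abstract}

\maketitle

\section{Introduction}

We ask whether a function or a symmetric tensor field on a compact pseudo-Riemannian manifold is determined, up to the obvious gauge, by its integrals along null geodesics.
The signature $(n_1,n_2)$ always satisfies $n_1,n_2\geq2$.
We give a positive answer when the manifold carries a function~$\phi$ of one of three kinds:
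\begin{itemize}
\item
We have $n_1,n_2\geq3$ and~$\phi$ is pseudoconvex: along each null geodesic its second derivative is positive wherever the first one vanishes.
\item
The function~$\phi$ is pseudoconvex, and each tangent space of its level sets contains a plane consisting of null vectors.
\item
The level sets of~$\phi$ are null hypersurfaces with non-trapped generators, and they are strictly convex in all other tangential null directions.
This case occurs in every signature, including $(2,2)$.
\end{itemize}
The precise statement is in section~\ref{sec:global}.

Our starting point is a theorem of Ilmavirta~\cite[Theorem~1]{I}.
It concerns metrics $c(g_1-g_2)$ on a product of two simple Riemannian manifolds of non-positive curvature, and it gives uniqueness for smooth functions and one-forms supported away from the edges of the product.
Its proof is a Pestov identity that depends on the product structure.
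We remove the product structure, the support condition, the smoothness of the unknown and the restriction on its order.
The curvature bound is replaced by a convexity condition which it implies.

\subsection{Methods and results}

Theorem~\ref{thm:main} identifies the kernel of the null X-ray transform on~$L^2$ tensor fields in the three settings above.
It consists of sums of potential fields and multiples of the metric.
Corollary~\ref{cor:product} recovers the theorem of~\cite{I} for tensors of all orders and shows that it survives arbitrary $C^2$-small perturbations of the metric.

Both follow from theorem~\ref{thm:ucp}, a local result for the transport equation $Xu=f$ on the light cone bundle.
It says that the property of~$u$ being polynomial in the velocity propagates across convex hypersurfaces.

To prove it we conjugate by~$e^{\phi/\eps^2}$ and argue by contradiction as $\eps\to0$.
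After an anisotropic rescaling the geodesics converge to those of a model geometry.
For a non-null hypersurface they become parabolas, and for a null hypersurface they become the geodesics of a plane wave.
We prove a Liouville theorem in each model (lemma~\ref{lma:liouville}) and a microlocal compactness result (lemma~\ref{lma:compact}).
The null case is indispensable in signature $(2,2)$, where every non-null hypersurface is Lorentzian and the model with parabolas is never elliptic.

We do not prove that pseudoconvexity alone suffices when $\min(n_1,n_2)=2$.
As explained in section~\ref{sec:remarks}, that statement contains an open problem on Riemannian surfaces.

\subsection{Related results}

The transform arises in inverse boundary value problems for ultrahyperbolic operators~\cite{OSSU}.
For the flat metric, Agrawal and Stefanov~\cite{AS} found an inversion formula and stability estimates.
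The closest earlier result is due to Mazzucchelli, Salo and Tzou~\cite{MST}, who proved uniqueness for functions under a pseudoconvex foliation condition when the metric is real-analytic.
They need no condition on null planes, but their proof rests on analytic microlocal analysis.
We know of no earlier result of this type for general smooth metrics with $n_1,n_2\geq2$.

In Lorentzian signature, uniqueness is known for classes of analytic~\cite{S} and stationary~\cite{FIO,OPS} metrics.
The static result of~\cite{FIO} can be applied to the product of~$M_1$ with a geodesic of~$M_2$.
This gives uniqueness for compactly supported smooth functions on $M_1\times M_2$ when both factors are non-trapping and one has an injective X-ray transform.
That argument is confined to products, and it covers some products that our theorem is not claimed to cover.

Several of our tools have known origins.
Exponential weights and convex foliations were introduced for the Riemannian X-ray transform by Uhlmann and Vasy~\cite{UV}, and our scaling at a non-null hypersurface is that of Vasy~\cite{V}.
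Riemannian tensor fields were treated in~\cite{SUV,HUZ}, from which we take the idea of combining a weighted solenoidal gauge with Korn's inequality.
The scaling at a null hypersurface is Penrose's~\cite{Pe}.
Deducing an estimate from a Liouville theorem is in the spirit of Simon~\cite{Si}.

\section{The null X-ray transform on manifolds with a convex function}
\label{sec:global}

Let $(N,g)$ be a smooth pseudo-Riemannian manifold without boundary, of signature $(n_1,n_2)$ with $n_1,n_2\geq2$, and let $n=n_1+n_2$.
We write~$LN$ for the bundle of non-zero null vectors and~$X$ for the geodesic vector field.
A symmetric tensor field of order~$m$ is viewed as a function on~$TN$ that is a homogeneous polynomial of degree~$m$ on each fiber.
Thus~$Xh$ is the symmetrized covariant derivative of~$h$, and~$gk$ is the symmetrized product of~$g$ and~$k$.
Fields of negative order are zero.

A \emph{null plane} is a two-dimensional subspace of~$T_zN$ on which~$g$ vanishes identically.
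A smooth function~$\phi$ is \emph{pseudoconvex} at~$z$ if
\begin{equation}
\label{eq:convex}
\nabla^2\phi(v,v)>0
\quad\text{for all }v\in L_zN\text{ with }\der\phi(v)=0.
\end{equation}
We call~$\phi$ an \emph{eikonal function} if~$\nabla\phi$ is everywhere non-zero and null.
Then $\nabla^2\phi(\nabla\phi,\cdot)=0$, and the integral curves of~$\nabla\phi$, the \emph{generators}, are null geodesics.
An eikonal function is \emph{convex} if~\eqref{eq:convex} holds for all those~$v$ that are not parallel to~$\nabla\phi$.
This is a condition on the null vectors of $\ker\der\phi/\R\nabla\phi$, so on compact sets it is $C^2$-open among eikonal functions.
Both notions of convexity are conformally invariant.

\begin{theorem}
\label{thm:main}
Let $M\subset N$ be a compact $n$-dimensional submanifold with boundary or corners.
Suppose a smooth function~$\phi$ defined near~$M$ satisfies one of the following:
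\begin{enumerate}
\item[(a)]
$n_1,n_2\geq3$ and~$\phi$ is pseudoconvex on~$M$.
\item[(b)]
$\phi$ is pseudoconvex on~$M$, and at each point of~$M$ where $\phi>\min_M\phi$ we have $\der\phi\neq0$ and $\ker\der\phi$ contains a null plane.
\item[(c)]
$\phi$ is a convex eikonal function and every generator leaves~$M$ in both directions.
\end{enumerate}
Let $f\in L^2(M)$ be a symmetric tensor field of order $m\geq0$.
Then~$f$ integrates to zero over almost every maximal null geodesic of~$M$ if and only if
\[
f=Xh+gk
\]
for symmetric tensor fields $h\in H^1_0(M)$ and $k\in L^2(M)$ of orders $m-1$ and $m-2$.
If~$f$ is smooth on~$M$, then~$h$ and~$k$ can be chosen smooth on~$M$.
\end{theorem}

For functions the conclusion is $f=0$, and for one-forms it is $f=\der h$ with $h|_{\partial M}=0$.
The boundary of~$M$ need not be convex.

\begin{corollary}
\label{cor:product}
Let $(M_i,g_i)$ be compact connected Riemannian manifolds of dimensions $n_i\geq2$, and let $c>0$ be smooth on $M=M_1\times M_2$.
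The conclusion of theorem~\ref{thm:main} holds for $g=c(g_1-g_2)$ in each of these cases:
\begin{enumerate}
\item
Both factors are simple and have non-positive curvature.
\item
$n_1\geq3$, the factor~$M_1$ has strictly convex boundary and a strictly convex function, and~$M_2$ is arbitrary.
\end{enumerate}
In case~(1) it also holds for every smooth metric that is sufficiently $C^2$-close to~$g$ on a fixed neighborhood of~$M$.
\end{corollary}

Case~(1) is the setting of~\cite[Theorem~1]{I}, where simplicity of the factors is used in the proof.
In case~(2) the second factor may be a sphere, so null geodesics may have conjugate points.

\subsection{Tensor fields on the light cone}

For a quadratic form~$q$, let~$E^m(q)$ be the space of complex homogeneous polynomials of degree~$m$ modulo multiples of~$q$.

\begin{lemma}
\label{lma:algebra}
Let~$q$ be a real, possibly degenerate, quadratic form on~$\R^n$ with at least two positive and two negative squares.
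\begin{enumerate}
\item
A polynomial vanishing on a non-empty open subset of the real cone $\{q=0\}$ is divisible by~$q$.
\item
For $\zeta\in\C^n\setminus0$, multiplication by $\zeta\cdot v$ is injective from~$E^{m-1}(q)$ to~$E^m(q)$.
\item
Let $\zeta\in\R^n\setminus0$.
Suppose $R\in E^m(q)$ vanishes at all real~$v$ for which $q(v,v)=\zeta\cdot v=0$ and $q(v,\cdot)\notin\R\zeta$.
Then $R\in(\zeta\cdot v)E^{m-1}(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An indefinite form can be written as $v_1^2-r(v')$, where~$r$ takes positive values.
Modulo this form every polynomial equals $v_1R_1(v')+R_0(v')$.

In~(1) we get $rR_1^2=R_0^2$ on an open set, hence identically.
Since~$r$ is not a square, $R_0=R_1=0$.
Claim~(2) holds because~$q$ is irreducible over~$\C$.

For~(3), apply the same reduction to the restriction of~$q$ to $\ker\zeta$, which is indefinite.
The assumption covers both points $v_1=\pm\sqrt{r(v')}$ whenever $r(v')>0$.
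Hence $R_0=R_1=0$ again.
\end{proof}

The spaces $E^m(g_z)$ form a vector bundle~$E^m$ whose sections are functions on~$LN$.
Since $Xg=0$, the field~$X$ acts as a first order operator from~$E^{m-1}$ to~$E^m$.
Its symbol is multiplication by $i\zeta\cdot v$, which is injective for all complex $\zeta\neq0$.
In particular $h,Xh\in L^2_{\mathrm{loc}}$ implies $h\in H^1_{\mathrm{loc}}$.

We will use the Aronszajn--Smith form of Korn's inequality~\cite{Sm}; see also~\cite{Po}.
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let~$\mathcal A$ be a first order system with smooth coefficients on~$\overline\Omega$ whose principal symbol is injective at all non-zero complex covectors.
Then
\begin{equation}
\label{eq:korn}
\aabs{W}_{H^1(\Omega)}
\leq
C\bigl(\aabs{\mathcal AW}_{L^2(\Omega)}+\aabs{W}_{L^2(\Omega)}\bigr),
\qquad W\in H^1(\Omega).
\end{equation}

\begin{lemma}
\label{lma:nontrapping}
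Let $M\subset N$ be a compact set.
Suppose~$\phi$ is pseudoconvex on~$M$ or satisfies condition~(c).
Then every null geodesic leaves~$M$ in both directions.
\end{lemma}

\begin{proof}
Reparametrize the flow so that it acts on the compact bundle of null directions over~$M$.
A trapped half-orbit has a non-empty compact invariant limit set.
At a maximum $(z,v)$ of~$\phi$ on this set, $\der\phi(v)=0$ and $\nabla^2\phi(v,v)\leq0$.
This contradicts~\eqref{eq:convex} unless~$v$ is tangent to a generator, and then that generator is trapped.
\end{proof}

We say that $u\in L^2_{\mathrm{loc}}(LN)$ is \emph{polynomial} over an open subset of~$N$ if it agrees there almost everywhere with an~$L^2_{\mathrm{loc}}$ section of~$E^{m-1}$.
Let $K(u)\subset N$ be the complement of the largest such open set.
For $m=0$ this is the projection of the support of~$u$.

\subsection{Proofs of theorem~\ref{thm:main} and corollary~\ref{cor:product}}

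We rely on theorem~\ref{thm:ucp}, which is stated and proved in the following sections.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Shrink~$N$ so that~$\phi$ is defined everywhere, and extend~$f$ by zero.
Almost every null geodesic meets~$\partial M$ in a set of times of measure zero.
The vanishing of the transform therefore means that~$f$ integrates to zero over almost every null geodesic segment with endpoints outside~$M$.
This holds for $f=Xh+gk$, as one sees by approximating~$h$ with compactly supported smooth fields.

Conversely, suppose the transform vanishes.
By lemma~\ref{lma:nontrapping} we may define
\[
u(z,v)=\int_{-T}^0f(\gamma_{z,v}(t),\dot\gamma_{z,v}(t))\,\der t,
\]
where $T\geq0$ is any time with $\gamma_{z,v}(-T)\notin M$.
The choice of~$T$ is irrelevant, and locally a single~$T$ works.
Hence $u\in L^2_{\mathrm{loc}}(LN)$, $Xu=f$, and $u=0$ outside~$M$.

Suppose the compact set $K(u)\subset M$ is not empty, and apply theorem~\ref{thm:ucp} at a maximum of~$\phi$ on~$K(u)$.
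In cases~(a) and~(c) this is a contradiction.
In case~(b) it shows that~$K(u)$ is contained in $M\cap\{\phi=\min_M\phi\}$.
Null geodesics meet this set at isolated times, so it has measure zero.
Then~$u$ is polynomial almost everywhere, and~$K(u)$ is empty after all.

Thus~$u$ is a section of~$E^{m-1}$ supported in~$M$, and it lies in~$H^1(N)$ by ellipticity.
Lift it to a tensor field $h\in H^1_0(M)$ by a smooth splitting.
Since $f-Xh$ vanishes on~$LN$, it equals~$gk$ with $k\in L^2$.

If~$f$ is smooth on~$M$, then~$u$ is smooth in the interior.
In a boundary or corner chart, apply~\eqref{eq:korn} to the derivatives of~$u$ on inward translates of a cube, with a uniform constant.
Induction on the order shows that all derivatives are square integrable up to the boundary.
Hence~$h$ and~$k$ are smooth on~$M$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:product}]
(1)
Enlarge~$M_i$ slightly to a simple manifold and let~$r_i$ be the distance from a point outside~$M_i$.
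The upper curvature bound of the enlargement can be made arbitrarily close to zero.
By Hessian comparison, $\nabla^2r_i$ is then positive definite on $\ker\der r_i$.

For the metric $g_1-g_2$, the function $\phi=r_1+r_2$ has the null gradient $(\nabla r_1,-\nabla r_2)$, and
\[
\nabla^2\phi(v,v)=\nabla^2r_1(v_1,v_1)+\nabla^2r_2(v_2,v_2)\geq0.
\]
Equality forces both~$v_i$ to be radial.
If also $\der\phi(v)=0$, then~$v$ is parallel to~$\nabla\phi$.
As~$r_1$ increases along the generators, condition~(c) holds, and it is conformally invariant.

For the last claim, write~$g_i$ near~$M_i$ in polar coordinates and extend it, still in polar form, to all $0<r_i<\infty$.
All generators through~$M$ then cross a hypersurface $\{r_1=r_0\}$ transversally.
Cut off the perturbation of the metric outside a neighborhood of~$M$, and solve the perturbed eikonal equation by characteristics with the same data on this hypersurface.
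The Hamiltonian flows are $C^1$-close, so near~$M$ the solution exists and is $C^2$-close to~$\phi$.
It therefore satisfies~(c).

(2)
The strictly convex function of~$M_1$ is pseudoconvex on~$M$, because non-zero null vectors have $v_1\neq0$.
Any two points of~$M_1$ are joined by a geodesic, so its critical points are global minima.
Its regular level sets in~$M$ have signature $(n_1-1,n_2)$, so~(b) holds.
\end{proof}

\subsection{Remarks}
\label{sec:remarks}

One would like case~(a) to hold for all $n_1,n_2\geq2$.
To see what this involves, let~$S$ be a compact Riemannian surface with a strictly convex function.
That function is pseudoconvex on the product $\T^{n_1}\times S$ of signature $(n_1,2)$.
A function in the kernel of the geodesic X-ray transform of~$S$ pulls back to a function in the kernel of the null X-ray transform.
The desired statement would thus give injectivity on every such smooth surface, with or without conjugate points.
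To our knowledge this is open; see~\cite{MST} for analytic surfaces.
The level sets in this example are Lorentzian, and these are exactly the hypersurfaces that the condition on null planes excludes.

Our method says nothing about Lorentzian metrics, nor about manifolds that are only assumed to be free of conjugate points.

\section{Unique continuation for the transport equation}
\label{sec:ucp}

The next theorem is local, since~$N$ may be replaced by any neighborhood of the point or arc in question.

\begin{theorem}
\label{thm:ucp}
Let $u\in L^2_{\mathrm{loc}}(LN)$ be such that~$Xu$ is an~$L^2_{\mathrm{loc}}$ section of~$E^m$.
Let $\phi\in C^\infty(N)$ satisfy $\phi\leq0$ on $K=K(u)$.
\begin{enumerate}
\item
Let $\phi(z_0)=0$ and let~$\phi$ be pseudoconvex at~$z_0$.
Assume either that $n_1,n_2\geq3$, or that $\der\phi(z_0)\neq0$ and $\ker\der\phi(z_0)$ contains a null plane.
Then $z_0\notin K$.
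\item
Let~$\phi$ be a convex eikonal function, and let $\ell\subset\{\phi=0\}$ be a compact embedded arc of a generator whose endpoints are not in~$K$.
Then $\ell\cap K=\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to a normal form}
\label{sec:normal}

We first dispose of critical points in~(1).
Let $n_1,n_2\geq3$, so that every hyperplane contains a null plane.
Suppose $z_0\in K$ and $\der\phi(z_0)=0$.
In local coordinates put $\psi=\phi-a\abs{z-z_0}^2$, with a small $a>0$ for which the Hessian of~$\psi$ at~$z_0$ is invertible.
For a small linear form~$\xi$, the function $\psi-\xi$ is pseudoconvex near~$z_0$.
Its restriction to~$K$ has a local maximum at a point~$z_\xi$, with $z_\xi\to z_0$ as $\xi\to0$.
The non-critical case of~(1) forces $\der\psi(z_\xi)=\xi$.
But then the points $z_\xi\in K$ fill a neighborhood of~$z_0$, so~$\phi$ has a local maximum at~$z_0$.
This contradicts~\eqref{eq:convex}.

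Next, suppose that $Y=\nabla\phi(z_0)$ is non-zero and null.
Then $\nabla^2\phi(Y,Y)>0$.
Consider the quadratic form
\[
A([v])=\min_{r\in\R}\nabla^2\phi(v+rY,v+rY)-a\abs{[v]}^2
\]
on $T_{z_0}N/\R Y$, where the norm is any Euclidean one.
For small $a>0$ it is positive on the non-zero null vectors of $Y^\perp/\R Y$.
Solving the eikonal equation with suitable data on a hypersurface transversal to~$Y$ gives an eikonal function~$\psi$ with $\psi=0$, $\der\psi=\der\phi$ and $\nabla^2\psi=A$ at~$z_0$.
It is convex near~$z_0$, and $\nabla^2(\phi-\psi)$ is positive definite at~$z_0$.
Thus $\psi<0$ on $K\setminus\{z_0\}$ near~$z_0$, and claim~(2) for a short arc gives $z_0\notin K$.

Two cases remain.

\emph{Case I: claim~(1) with $\nabla\phi(z_0)$ not null.}
Put $\ell=\{z_0\}$ and $x=\phi-a\abs{z-z_0}^2$ with a small $a>0$.
Complete~$x$ to coordinates $z=(x,y)$ centered at~$z_0$.

\emph{Case II: claim~(2).}
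Take a small hypersurface~$S$ transversal to~$\ell$, with coordinates $(\phi,y)$ centered at $S\cap\ell$.
For small $r\geq0$ let~$\phi_r$ be the eikonal function near~$\ell$ with $\phi_r=\phi-r\abs{y}^2$ on~$S$ and $\der\phi_r=\der\phi$ along~$\ell$.
Differentiating the eikonal equation shows that~$\partial_r\phi_r$ is constant along the generators of~$\phi_r$, so $\partial_r\phi_r\leq0$.
If $z\in K$ and $\phi_r(z)\geq0$ for some $r>0$, then $\phi(z)=0$ and $\partial_r\phi_r(z)|_{r=0}=0$.
This means that $z\in\ell$.
Fix a small $r>0$ and put $x=\phi_r$, a convex eikonal function.
Extend~$y$ to be constant along the flow of~$\nabla x$ and let~$s$ be the flow parameter.
In the coordinates $z=(x,y,s)$ we have $\partial_s=\nabla x$ and $\ell=\{0\}\times\bar J$ for an open interval~$J$.

We treat both cases at once.
\emph{In case~I the variable~$s$, the corresponding velocity~$\nu$, and all conditions on them are to be omitted.}
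Choose intervals $J\Subset J_1\Subset J_2\Subset J_3$, only slightly larger than~$J$, and a thin chart $O=\{\abs{x},\abs{y_i}<\delta_0,\ s\in J_3\}$.
In~$O$ we have
\begin{equation}
\label{eq:touch}
K\cap\{x\geq0\}\subset\ell
\end{equation}
and
\begin{equation}
\label{eq:normal}
g=2\,\der x\,\der s+g_{xx}\,\der x^2+2g_{xi}\,\der x\,\der y_i+G(\der y,\der y).
\end{equation}
The form~$G$ is non-degenerate.
In case~I it has at least two positive and two negative squares, and in case~II it has signature $(n_1-1,n_2-1)$.

Let~$H$ be the restriction of~$\nabla^2x$ to the $y$-directions.
In case~II we have $H=\frac12\partial_sG$.
Convexity gives
\begin{equation}
\label{eq:H}
H(\omega,\omega)>0
\quad\text{whenever }G(\omega,\omega)=0\text{ and }\omega\neq0.
\end{equation}
After a linear change of~$y$ and shrinking~$O$, we may assume that $G_{11}>0$ in~$O$.
Indeed, in case~II condition~\eqref{eq:H} shows that a positive~$G_{11}$ stays positive as~$s$ increases.

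Let $B=\{\abs{x},\abs{y_i}<\delta,\ s\in J\}$.
The following lemma is proved in section~\ref{sec:blowup}.

\begin{lemma}
\label{lma:approx}
There is $\mu\in(0,1)$ such that the following holds for all small $\delta>0$ and all $\alpha\in(0,\delta/3)$.
Let $f\in L^2(B;E^m)$, extended by zero, vanish for $x>\mu\alpha/2$.
Suppose~$f$ integrates to zero over almost every null geodesic segment in $O\cap\{x>-3\alpha\}$ with endpoints outside~$\bar B$.
Then there are $h_j\in C_0^\infty(B;E^{m-1})$ with $Xh_j\to f$ in $L^2(\{x>-\mu\alpha/8\})$.
\end{lemma}

\subsection{Proof of theorem~\ref{thm:ucp}}

Fix a small~$\delta$.
By~\eqref{eq:touch} and the assumption on the endpoints of~$\ell$, we can choose~$\alpha$ so that $x<-3\alpha$ on $K\cap\partial B$.
Take $\chi\in C_0^\infty(B\cap\{x<\mu\alpha/2\})$ equal to one near the compact set $K\cap\bar B\cap\{x\geq-3\alpha\}$.
Let
\[
f=X(\chi u)=\chi Xu+(X\chi)u
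\quad\text{in }\{x>-3\alpha\},
\]
and $f=0$ elsewhere.
This is an~$L^2$ section of~$E^m$, because~$u$ is polynomial near $\supp\der\chi\cap\{x\geq-3\alpha\}$.
It satisfies the assumptions of lemma~\ref{lma:approx}, which provides a sequence~$h_j$.

Let $z\in B\cap\{x>-\mu\alpha/8\}$ and $v\in L_zN$ with $\der x(v)\neq0$.
Follow the geodesic in the direction in which~$x$ increases.
By convexity~$x$ keeps increasing, and by lemma~\ref{lma:nontrapping} the geodesic leaves~$\bar B$.
Integrating $X(\chi u-h_j)=f-Xh_j$ along this and nearby geodesics shows that $h_j\to\chi u$ in~$L^2$ near~$(z,v)$.

The directions with $\der x(v)=0$ have measure zero in each fiber, so a subsequence converges almost everywhere.
The fibers of~$E^{m-1}$ are finite-dimensional, so~$\chi u$ is polynomial over $B\cap\{x>-\mu\alpha/8\}$.
Since $\chi=1$ near $K\cap\ell$, we conclude that $K\cap\ell=\emptyset$.
\qed

\section{Blow-up and the weighted estimate}
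\label{sec:blowup}

It remains to prove lemma~\ref{lma:approx}.
We keep the coordinates of section~\ref{sec:normal} and write tangent vectors as $v=(\lambda,\omega,\nu)$.
We put $\jap{z}=(1+\abs{z}^2)^{1/2}$.

\subsection{Rescaling and the model geometries}

Let $\Lambda_r(x,y,s)=(r^2x,ry,s)$.
For $b=(b_x,b_y,0)$ near the origin and $r>0$, define
\[
\Phi_{b,r}(z)=b+\Lambda_rz,
\qquad
g_{b,r}=r^{-2}\Phi_{b,r}^*g.
\]
By~\eqref{eq:normal} the family~$g_{b,r}$ extends smoothly to $r=0$, with limit
\[
q_b(v,v)=2\lambda\nu+G(\omega,\omega).
\]
In the limit, $G$ and~$H$ are evaluated at $(b_x,b_y,s)$ and so depend only on~$s$.

The Christoffel symbols also extend smoothly to $r=0$.
In case~II this is because~$q_b$ is non-degenerate.
In case~I the symbol~$\Gamma^k_{ij}$ is multiplied by $r^{w_i+w_j-w_k}$, where the weights $w_i\in\{1,2\}$ make the exponent non-negative.
In both cases the limiting geodesic equations are
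\begin{equation}
\label{eq:model}
\ddot x=H(\dot y,\dot y),
\qquad
\frac{\der}{\der t}(G\dot y)=0,
\qquad
\ddot s=0.
\end{equation}
We call this the model geometry at~$b$.
It is invariant under translations in $(x,y)$, and lemma~\ref{lma:algebra} applies to~$q_b$.

Since $G_{11}>0$, each element of $E^m(g_{b,r})$ has a unique representative of degree at most one in~$\omega_1$.
This identifies all these bundles, including those with $r=0$, with one trivial bundle.
We use the Euclidean norm of the coefficients and Lebesgue measure to define the~$L^2$ norm~$\aabs{\cdot}$ and its inner product.
In this trivialization the coefficients of~$X$ and of
\[
D=e^xXe^{-x}=X-\lambda
\]
are smooth in $(b,r,z)$ up to $r=0$.

Let $P=G^{-1}$.
In case~II we have $P'=-2PHP$, so~\eqref{eq:H} gives
\begin{equation}
\label{eq:crossing}
P'(p,p)<0
\quad\text{whenever }P(p,p)=0\text{ and }p\neq0.
\end{equation}

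\begin{lemma}
\label{lma:model}
In a model geometry the following hold as long as~$s$ stays in~$J_3$.
\begin{enumerate}
\item
A null geodesic with $\dot x(0)=0$ and $\dot y(0)\neq0$ has $x(t)>x(0)$ for $t\neq0$.
\item
The differential of the exponential map is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~I the geodesics are $(x+\lambda t+\frac12H(\omega,\omega)t^2,y+t\omega)$, and both claims are clear.
In case~II the same formula proves~(1) when $\nu=0$.
If $\nu\neq0$, then $p=G\dot y$ is constant and $\dot x=-P(s+\nu t)(p,p)/(2\nu)$.
By~\eqref{eq:crossing} this has the sign of~$t$.

For~(2), the exponential map has the form
\[
(\lambda,\omega,\nu)\mapsto
\bigl(x+\lambda+\beta(\omega,\nu),\ y+\bar PG(s)\omega,\ s+\nu\bigr),
\]
where~$\beta$ is smooth and~$\bar P$ is the mean of~$P$ over the interval between~$s$ and $s+\nu$.
By~\eqref{eq:crossing}, a subspace on which~$P$ is positive definite at the right endpoint has this property on the whole interval.
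The same holds for a subspace on which~$P$ is negative definite at the left endpoint.
Hence~$\bar P$ is non-degenerate, and the differential is block triangular with invertible diagonal blocks.
\end{proof}

\subsection{A Liouville theorem}

A \emph{limit box} is a product~$B_\infty$ of non-empty open intervals in which the $x$-interval is unbounded below and the $s$-interval is~$J$.

\begin{lemma}
\label{lma:liouville}
There is $\mu\in(0,1)$ with the following property for all small~$b$ and all limit boxes.
Let~$F$ be a section of~$E^m$ in the model geometry, supported in~$\bar B_\infty$, with $\jap{z}^{-n}F\in L^2$.
Suppose that $e^{-x}F$ integrates to zero over almost every null geodesic with $\dot y\neq0$, and that
\begin{equation}
\label{eq:gauge}
\bigl(F,(D+2\mu\lambda)W\bigr)=0
\quad\text{for all }W\in C_0^\infty(B_\infty;E^{m-1}).
\end{equation}
Then $F=0$.
\end{lemma}

\begin{proof}
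Consider null vectors with $\omega\neq0$ in case~I, and with $\nu>0$ and $s\in J_2$ in case~II.
For $\gamma=\gamma_{z,v}$ put
\begin{equation}
\label{eq:U}
U(z,v)
=-\int_{t>0}e^{x-x(\gamma)}F(\gamma,\dot\gamma)\,\der t
=\int_{t<0}e^{x-x(\gamma)}F(\gamma,\dot\gamma)\,\der t.
\end{equation}
In case~I the weight has Gaussian decay in~$t$, and in case~II the range of~$t$ is bounded.
Both expressions depend continuously on the direction as distributions in~$z$, so they agree for every direction.
We have $DU=F$.
We first show that~$U$ is given by a section~$W$ of~$E^{m-1}$ with $DW=F$.

\emph{Case I.}
Here
\begin{equation}
\label{eq:D}
D=\lambda(\partial_x-1)+\omega\cdot\partial_y+H(\omega,\omega)\partial_\lambda
\end{equation}
acts on polynomials in~$\lambda$ with coefficients in $\C[\omega]/(G)$.
The operator $\partial_x-1$ is invertible on tempered distributions.
Removing the highest power of~$\lambda$ repeatedly, we write $F=DW+F_0$, where~$W$ and~$F_0$ are tempered and~$F_0$ is independent of~$\lambda$.
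The weighted integrals of~$DW$ over whole geodesics vanish, and hence so do those of~$F_0$.
Taking the Fourier transform $(x,y)\to(\sigma,\eta)$ gives
\[
\hat F_0(\sigma,\eta;\omega)
\int_\R e^{(i\sigma-1)(\lambda t+H(\omega,\omega)t^2/2)+it\eta\cdot\omega}\,\der t=0.
\]
This Gaussian integral is smooth and never zero.
Thus~$F_0$ vanishes on the light cone and $F=DW$.
Substituting this in~\eqref{eq:U} gives $U=W$.

\emph{Case II.}
Parametrize the null vectors with $\nu=1$ by $p=G\omega$, so that $v=(-\frac12P(p,p),Pp,1)$.
Then~$p$ is constant along geodesics, and~$F$ is a polynomial in~$p$ of degree at most~$2m$.
Its Fourier transform in $(x,y)$ has coefficients in $L^2(J;H^{-n})$, and~\eqref{eq:U} becomes
\begin{equation}
\label{eq:Uhat}
\hat U(s,p)
=-\int_{s'>s}e^{\Theta}\hat F(s',p)\,\der s'
=\int_{s'<s}e^{\Theta}\hat F(s',p)\,\der s',
\end{equation}
where
\[
\Theta=\int_s^{s'}\Bigl(\frac{1-i\sigma}{2}P(t)(p,p)+i\eta\cdot P(t)p\Bigr)\der t.
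\]
Pair~\eqref{eq:Uhat} with a test function $\psi(\sigma,\eta)$ of small support.
Both integrals extend to entire functions of~$p$, so they agree for complex~$p$.
Each is bounded by $C\jap{p}^{d}\sup e^{\re\Theta}$, where $d=2m+2n$ and the supremum is over $\supp\psi$ and the relevant range of~$s'$.
In particular the entire function has order at most two.

By~\eqref{eq:crossing} there is a non-empty open cone of real~$p_0$ with $P(p_0,p_0)>0$ on all of~$\bar J_2$.
For $p=\tau p_0$ with $\tau\in\C$ we have
\[
\partial_{s'}\re\Theta=\tfrac12\re\bigl((1-i\sigma)\tau^2\bigr)P(s')(p_0,p_0)+O(\abs{\tau}).
\]
The argument of $1-i\sigma$ is nearly constant on $\supp\psi$.
Hence, for large~$\tau$ outside four sectors of opening less than~$\pi/2$, this derivative has one sign on $\supp\psi\times J_2$.
For such~$\tau$ one of the two integrals in~\eqref{eq:Uhat} has $\re\Theta\leq0$, so the pairing is $O(\abs{\tau}^d)$.
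The Phragm\'en--Lindel\"of theorem extends this bound to the four sectors.
The pairing is therefore a polynomial of degree at most~$d$ in~$\tau$.
Its homogeneous Taylor terms in~$p$ of higher degree vanish on an open real cone, and so vanish identically.
As~$\psi$ was arbitrary, $U$ is a polynomial in~$p$ of degree at most~$d$.
By interpolation in~\eqref{eq:U}, its coefficients lie in $\jap{z}^nL^2$.

By homogeneity $U=\nu^{m-1-d}V$ for a section~$V$ of~$E^d$.
Since $X\nu=0$, lemma~\ref{lma:algebra}(1) gives $DV=\nu^{d-m+1}F$.
If $d\geq m$, set $\nu=0$ in this identity.
There~$D$ reduces to~\eqref{eq:D}, with~$s$ as a parameter.
The coefficient of the highest power of~$\lambda$ in $V|_{\nu=0}$ is thus annihilated by $\partial_x-1$, and being tempered it vanishes.
Therefore~$V$ is divisible by~$\nu$, and by lemma~\ref{lma:algebra}(2) we may lower~$d$ by one.
Repeating this until $d=m-1$ gives~$W$.

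\emph{Conclusion in both cases.}
The section~$W$ is supported in~$\bar B_\infty$.
Indeed, near a point outside~$\bar B_\infty$ there is an open set of null directions for which one of the half-geodesics in~\eqref{eq:U} misses~$\bar B_\infty$.
In case~I take $\lambda>0$ if the point is above the box, and otherwise take an~$\omega$ that points away from the box in a coordinate separating the point from it.
In case~II take~$p$ small.
Lemma~\ref{lma:algebra}(1) then gives $W=0$ near the point.

Let $w=\jap{\mu z}^{-n}$ with $0<\mu<1$.
Then $\abs{\der w}\leq n\mu w$ and $w(z)\leq C\jap{z-z'}^nw(z')$.
Finitely many directions determine~$W$, so~\eqref{eq:U} and Minkowski's inequality give
\[
\aabs{wW}\leq C\aabs{wF},
\]
with~$C$ independent of~$\mu$, $b$ and~$B_\infty$.
By ellipticity $W\in H^1_{\mathrm{loc}}$.
We may therefore use~$w^2W$ in~\eqref{eq:gauge}, inserting and then removing a cutoff at infinity.
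Since $DW=F$, we obtain
\[
\aabs{wF}^2\leq C\mu\aabs{wF}\aabs{wW}\leq C'\mu\aabs{wF}^2.
\]
Any $\mu<\min(1,1/C')$ has the required property.
\end{proof}

We fix this~$\mu$ from now on.

\subsection{Long geodesics}
\label{sec:long}

Let $\eps_j\to0$ and $b_j\to b$, where the components of~$b$ are at most~$\delta$ in absolute value.
Put $g_j=g_{b_j,\eps_j}$ and $B_j=\Phi_{b_j,\eps_j}^{-1}B$.
Geodesics of~$g_j$ can stay in~$B_j$ for times of order~$1/\eps_j$, and we need uniform control over such times.

Fix a point~$z_0$ with $s_0\in\bar J$ and a $q_b$-null vector~$v_0$ at~$z_0$ with $\abs{\omega_0}=1$.
Choose~$i$ so that $\abs{(G\omega_0)_i}$ is maximal, and let $\theta\in\R^{n-1}$ collect the components of~$v$ other than~$\omega_i$.
Solving for~$\omega_i$ parametrizes the $g_j$-null vectors near $(z_0,v_0)$ as $v_j(z,\theta)$.
Here $(z,\theta)$ ranges over a product~$Z$ of two small balls, and the functions~$v_j$ converge in~$C^\infty$.
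Let $\gamma_j(z,\theta,t)$ be the corresponding geodesics.

\begin{lemma}
\label{lma:long}
There is $\rho>0$ such that the following holds for all small~$\delta$.
For any $(z_0,v_0)$ as above, for small~$Z$ and large~$j$, the geodesics~$\gamma_j$ are defined when
\[
\abs{t}\leq\rho/\eps_j
\quad\text{and}\quad
s+\nu t\in\bar J_2.
\]
In this range they have the following properties, with constants independent of~$j$.
\begin{enumerate}
\item
$x(\gamma_j)\geq c_1t^2-C$ with $c_1>0$.
Moreover $\gamma_j\notin\bar B_j$ if $\abs{t}\geq\rho/(2\eps_j)$ or $s+\nu t\notin J_1$.
\item
The map $z\mapsto\gamma_j(z,\theta,t)$ is injective.
The matrix $(\partial_z\gamma_j)^{-1}$, the map~$\gamma_j$ and each of its derivatives are bounded by powers of~$\jap{t}$.
\item
$\abs{(\partial_\theta\gamma_j)e}\geq C^{-1}\abs{t}\jap{t}^{-2}\abs{e}$ for all $e\in\R^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
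On bounded $t$-intervals the geodesics converge in~$C^\infty$ to those of the model.
There~(1) is immediate and~(3) follows from lemma~\ref{lma:model}(2).
In the splitting $((x,y),s)$, the matrix~$\partial_z\gamma_j$ has the form
\begin{equation}
\label{eq:triangular}
\begin{pmatrix}I&O(1)\\0&1\end{pmatrix}+\text{a small error}.
\end{equation}
Averages of such matrices are invertible and the domain of~$z$ is convex, so~(2) follows.

For large~$\abs{t}$ we rescale once more.
If $\exp^{b,r}$ denotes the exponential map of~$g_{b,r}$, then
\begin{equation}
\label{eq:rescale}
\gamma_j(z,\theta,t)=\Lambda_{\abs{t}}\exp^{b_j,r}_{\hat z}(\hat v),
\end{equation}
where
\[
r=\eps_j\abs{t},
\qquad
\hat z=(x/t^2,y/\abs{t},s),
\qquad
\hat v=(\lambda/t,\omega t/\abs{t},\nu t).
\]
Consider the compact set of parameters $(b,r,\hat z,\hat v)$ given by $b=0$, $r=0$, $\hat z=(0,0,s)$ and $\hat v=(0,\omega,\hat\nu)$, where
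\[
\abs{\omega}=1,
\qquad
G(\omega,\omega)=0,
\qquad
s,\ s+\hat\nu\in\bar J_2.
\]
By lemma~\ref{lma:model} it has a compact neighborhood~$\mathcal P$ on which $\exp^{b,r}_{\hat z}(\hat v)$ is smooth, has $x$-component at least some $c_1>0$, and has invertible derivative in~$\hat v$.
The set~$\mathcal P$ does not depend on $(z_0,v_0)$.

In~\eqref{eq:rescale} we have $\abs{\nu}\leq C/\abs{t}$ and $G(\omega,\omega)=-2\lambda\nu+o(1)$ as $j\to\infty$.
So if~$\rho$ and~$\delta$ are small, the parameters in~\eqref{eq:rescale} lie in~$\mathcal P$ as soon as~$\abs{t}$ and~$j$ exceed thresholds depending on $(z_0,v_0)$.
This gives existence, the polynomial bounds on~$\gamma_j$ and its derivatives, claim~(3), and $x(\gamma_j)\geq c_1t^2$.

If $\abs{t}\geq\rho/(2\eps_j)$, the original $x$-coordinate of~$\gamma_j$ is at least $x(b_j)+c_1\rho^2/4$.
This exceeds~$\delta$ if $\delta<c_1\rho^2/10$.
Also $s(\gamma_j)=s+\nu t+O(\rho)$, which completes~(1).

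Finally, $\hat v$ depends on~$\hat z$ only through~$\omega_i$, which is determined by the metric coefficients at $\Phi_{b_j,r}(\hat z)$.
The derivative of~$\omega_i$ in~$s$ is bounded, and its derivatives in the other components of~$\hat z$ are~$O(r)$.
By the choice of~$i$, the constants here are independent of $(z_0,v_0)$ once~$j$ is large.
At $r=0$ the exponential map commutes with translations in $(x,y)$ and has $s$-component $s+\hat\nu$.
The derivative of $\hat z\mapsto\exp^{b_j,r}_{\hat z}(\hat v)$ thus has the form~\eqref{eq:triangular} with error~$O(\rho)$.
This proves the rest of~(2) for small~$\rho$.
\end{proof}

\subsection{Compactness}

We keep the notation of section~\ref{sec:long}.
We write~$D_j$ for the operator~$D$ of~$g_j$ and reserve~$D$ for the model at~$b$.

\begin{lemma}
\label{lma:compact}
Let~$F_j$ be sections of~$E^m$ supported in~$\bar B_j$, and let $\jap{z}^{-n}F_j\to\jap{z}^{-n}F$ weakly in~$L^2$.
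Suppose that for each~$C$ and all large~$j$, the field $e^{-x}F_j$ integrates to zero over almost every $g_j$-null geodesic segment in $\{x>-C\}$ with endpoints outside~$\bar B_j$.
\begin{enumerate}
\item
The field $e^{-x}F$ integrates to zero over almost every null geodesic of the model with $\dot y\neq0$.
\item
Suppose $F=0$, and let $\chi\in C_0^\infty(\{s\in J_1\})$.
Then $\chi F_j-DW_j\to0$ in~$L^2$ for some sections~$W_j$ of~$E^{m-1}$ that tend to zero weakly in~$H^1$ and are supported in any prescribed neighborhood of $\supp\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $(z_0,v_0)$ as in lemma~\ref{lma:long} and $\psi\in C_0^\infty(Z)$.
Let $\chi_0\in C_0^\infty(-\rho,\rho)$ equal one on $[-\rho/2,\rho/2]$, and let $\chi_1\in C_0^\infty(J_2)$ equal one on~$J_1$.
By lemma~\ref{lma:long}(1), for large~$j$ and all $\zeta\in\R^n$,
\[
\iiint e^{-i\zeta\cdot z}\psi(z,\theta)\chi_0(\eps_jt)\chi_1(s+\nu t)
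e^{x-x(\gamma_j)}F_j(\gamma_j,\dot\gamma_j)\,\der t\,\der\theta\,\der z=0.
\]
For fixed $(\theta,t)$ take~$\gamma_j$ as the new variable of integration and call it~$z$.
Let $\kappa_j(z,\theta,t)$ be the old variable, and write $z-\kappa_j=t\Gamma_j(z,\theta,t)$.
The identity becomes
\begin{equation}
\label{eq:tau}
\int e^{-i\zeta\cdot z}\tau_j(z,\zeta)F_j(z)\,\der z=0,
\qquad
\tau_j=\iint e^{it\zeta\cdot\Gamma_j}A_j\,\der\theta\,\der t.
\end{equation}
The amplitude $A_j(z,\theta,t)$ is a linear form on~$E^m$.
It is the evaluation at~$\dot\gamma_j$, multiplied by the cutoffs, the exponential weight and the Jacobian.

The function~$\Gamma_j$ is the mean velocity of the geodesic.
By lemma~\ref{lma:long}, its derivatives grow at most polynomially in~$t$ on $\supp A_j$.
All derivatives of~$A_j$ decrease rapidly in~$t$, uniformly in~$j$.
They also decrease rapidly in~$z$, since~$\abs{z}$ is bounded by a power of~$\jap{t}$ on the support.
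At $t=0$ we have $\Gamma_j=v_j$ and $A_jR=\psi R(v_j)$ for $R\in E^m$.

Setting $\zeta=0$ in~\eqref{eq:tau} and letting $j\to\infty$ proves~(1), because~$\psi$ and $(z_0,v_0)$ are arbitrary.

For~(2), fix $\zeta_0\neq0$ and take~$v_0$ with
\begin{equation}
\label{eq:v0}
\zeta_0\cdot v_0=0,
\qquad
q_b(v_0,\cdot)\notin\R\zeta_0.
\end{equation}
Differentiating $\gamma_j(\kappa_j,\theta,t)=z$ gives
\[
\partial_\theta\Gamma_j
=-t^{-1}\partial_\theta\kappa_j
=t^{-1}(\partial_z\gamma_j)^{-1}\partial_\theta\gamma_j.
\]
By lemma~\ref{lma:long} this map is injective, with a lower bound that is a negative power of~$\jap{t}$.
Varying~$\theta$ with $(z,t)$ fixed gives a family of null geodesics with a common endpoint.
The variation field of a family of null geodesics has constant inner product with the velocity, and here this constant is zero.
By dimension count, the range of~$\partial_\theta\Gamma_j$ is therefore exactly the kernel of the covector $g_j(v_j,\cdot)$ at $(\kappa_j,\theta)$.

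That covector is close to $q_b(v_0,\cdot)$.
If~$Z$ is small, \eqref{eq:v0} thus yields
\begin{equation}
\label{eq:nonstationary}
\abs{\partial_\theta(\xi\cdot\Gamma_j)}\geq C^{-1}\jap{t}^{-C}\abs{\xi}
\end{equation}
for all~$\xi$ in an open cone $\mathcal C=-\mathcal C$ containing~$\zeta_0$.
Integrating by parts in~$\theta$, we see that
\[
I_j(z,t,\xi)=\int e^{i\xi\cdot\Gamma_j}A_j\,\der\theta
\]
and all its derivatives decrease rapidly in $(z,t,\xi)$ for $\xi\in\mathcal C$, uniformly in~$j$.

We have $\tau_j=\int I_j(z,t,t\zeta)\,\der t$.
Put $\tau_j^0=\int I_j(z,0,t\zeta)\,\der t$.
The mean value theorem in the second variable gives
\[
\bigl|\partial_z^{\beta'}\partial_\zeta^\beta(\tau_j-\tau_j^0)\bigr|
\leq C_{\beta,\beta',l}\jap{z}^{-l}\abs{\zeta}^{-2-\abs{\beta}}
\]
for $\zeta\in\mathcal C$ and every~$l$.
The symbols~$\tau_j^0$ are homogeneous of degree~$-1$ and have fixed compact support in~$z$.
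They converge in~$C^\infty$ to the symbol
\begin{equation}
\label{eq:symbol}
\tau^0(z,\zeta)R=2\pi\int\psi(z,\theta)R(v(z,\theta))\,\boldsymbol\delta(\zeta\cdot v(z,\theta))\,\der\theta,
\end{equation}
where $v=\lim v_j$ and~$\boldsymbol\delta$ is the Dirac distribution.

Let $\Op(a)F$ be the function with Fourier transform $\int e^{-i\zeta\cdot z}a(z,\zeta)F(z)\,\der z$.
Let $\chi_2(\zeta)$ be a symbol of order zero supported in a closed subcone of $\mathcal C\cup\{0\}$ and vanishing near the origin.
By~\eqref{eq:tau} we have $\Op(\chi_2\abs{\zeta}\tau_j)F_j=0$.
Since $F=0$, Rellich's theorem gives $\jap{z}^{-n-1}F_j\to0$ in~$H^{-1}$.
The symbol estimates now imply that
\begin{equation}
\label{eq:microlocal}
\Op(\chi_2\abs{\zeta}\tau^0)F_j\to0\quad\text{in }L^2.
\end{equation}

The spaces $\mathcal R(z,\zeta)=(\zeta\cdot v)E^{m-1}\subset E^m$ have constant dimension by lemma~\ref{lma:algebra}(2).
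All the forms~\eqref{eq:symbol} vanish on them.
Conversely, suppose~$R$ is annihilated at $(z_0,\zeta_0)$ by these forms for all choices of~$v_0$ and~$\psi$.
Then~$R$ vanishes at all null vectors that satisfy~\eqref{eq:v0} and have $\omega\neq0$.
The last restriction is automatic in case~I.
In case~II it removes at most two lines from a manifold of dimension $n-2\geq2$.
So $R\in\mathcal R(z_0,\zeta_0)$ by continuity and lemma~\ref{lma:algebra}(3).

Hence finitely many of the forms~\eqref{eq:symbol} span the annihilator of~$\mathcal R$ in a conic neighborhood of $(z_0,\zeta_0)$.
Let $\Pi(z,\zeta)$ be the orthogonal projection onto~$\mathcal R^\perp$, cut off near $\zeta=0$.
A microlocal partition of unity and~\eqref{eq:microlocal} give $\Op(\chi\Pi)F_j\to0$ in~$L^2$.
Points with $s_0\notin\bar J$ need no attention here, since all~$F_j$ vanish near them.

Choose a symbol~$a$ of order~$-1$ with $i(\zeta\cdot v)a=1-\Pi$ for large~$\zeta$, and a cutoff~$\tilde\chi$ equal to one near $\supp\chi$.
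Then $W_j=\tilde\chi\Op(\chi a)F_j$ has the required properties.
\end{proof}

\subsection{Proof of lemma~\ref{lma:approx}}

Let~$f_\eps$ be the pullback of~$f$ by~$\Lambda_\eps$.
It is a section over $\Lambda_\eps^{-1}B$ for the metric~$g_{0,\eps}$.
Let~$f'_\eps$ be its component orthogonal to $XC_0^\infty(\Lambda_\eps^{-1}B;E^{m-1})$ with respect to the norm $\|e^{(1-\mu)x}\,\cdot\,\|$.
Put $F_\eps=e^xf'_\eps$.
We claim that
\begin{equation}
\label{eq:claim}
\aabs{F_\eps}\leq e^{-\mu\alpha/(4\eps^2)}
\quad\text{for all small }\eps.
\end{equation}
This proves the lemma.
Indeed, it bounds the norm of~$f'_\eps$ on $\{x>-\mu\alpha/(8\eps^2)\}$ by $e^{-\mu\alpha/(8\eps^2)}$, and undoing the scaling costs only a power of~$\eps$.

We note three properties of~$F_\eps$.
First, the orthogonality says that~$F_\eps$ satisfies~\eqref{eq:gauge} on $\Lambda_\eps^{-1}B$, with the operator~$D$ of~$g_{0,\eps}$.
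Second, $f'_\eps$ integrates to zero over almost every segment on which this was assumed of~$f_\eps$, since their difference is an~$L^2$ limit of compactly supported potential fields.
Third, projection does not increase the norm and~$f_\eps$ vanishes for $x>\mu\alpha/(2\eps^2)$, so
\begin{equation}
\label{eq:bottom}
\aabs{F_\eps}_{L^2(\{x<-\alpha/\eps^2\})}
\leq e^{-\mu\alpha/\eps^2}\bigl\|e^{(1-\mu)x}f_\eps\bigr\|
\leq C\eps^{-C}e^{-\mu\alpha/(2\eps^2)}.
\end{equation}

Suppose~\eqref{eq:claim} fails along a sequence $\eps_j\to0$.
Let $Q=\{\abs{x},\abs{y_i}<1,\ s\in J\}$.
The integral of $\aabs{F_\eps}^2_{L^2(Q+a)}$ over all translations $a=(a_x,a_y,0)$ is a fixed multiple of~$\aabs{F_\eps}^2$.
The integral of $\|\jap{z-a}^{-n}F_\eps\|^2$ is at most a fixed multiple of~$\aabs{F_\eps}^2$.
There are thus $c_0>0$ and translations~$a_j$ with
\begin{equation}
\label{eq:center}
\|F_{\eps_j}\|_{L^2(Q+a_j)}\geq c_0\|\jap{z-a_j}^{-n}F_{\eps_j}\|>0.
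\end{equation}
In particular $Q+a_j$ meets the box $\Lambda_{\eps_j}^{-1}B$, whose diameter is $O(\eps_j^{-2})$.
The middle term of~\eqref{eq:center} is therefore at least $C^{-1}\eps_j^{2n}e^{-\mu\alpha/(4\eps_j^2)}$.
Comparing with~\eqref{eq:bottom}, we find that $Q+a_j$ meets $\{x\geq-\alpha/\eps_j^2\}$ for large~$j$.

Put $b_j=\Lambda_{\eps_j}a_j$, and let~$F_j$ be the multiple of $F_{\eps_j}(\cdot+a_j)$ with $\|\jap{z}^{-n}F_j\|=1$.
It is a section for the metric~$g_j$, it is supported in~$\bar B_j$, and
\begin{equation}
\label{eq:mass}
\aabs{F_j}_{L^2(Q)}\geq c_0.
\end{equation}
Pass to a subsequence along which $b_j\to b$, the fields~$F_j$ converge weakly in the weighted space to some~$F$, and the positions of the faces of~$B_j$ converge in $[-\infty,\infty]$.
We have $x(b)\geq-\alpha$.
The original levels $x=-3\alpha$ and $x=-\delta$ therefore recede to~$-\infty$ in the rescaled coordinates.
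So the boxes~$B_j$ tend to a limit box~$B_\infty$, and the assumptions of lemma~\ref{lma:compact} hold.
The support condition and~\eqref{eq:gauge} pass to the weak limit.
Lemmas~\ref{lma:compact}(1) and~\ref{lma:liouville} give $F=0$.

Now let~$\chi$ be a real cutoff function supported in a small open cube in $\{s\in J_1\}$.
Lemma~\ref{lma:compact}(2) gives sections~$W_j$ supported in this cube, bounded in~$H^1$, with $W_j\to0$ and $\chi F_j-DW_j\to0$ in~$L^2$.

We may assume that $W_j\in H^1_0(B_j)$.
To see this, note that~$F_j$ vanishes on the outer side of each face of~$B_j$.
By~\eqref{eq:korn}, the~$H^1$ norm of~$W_j$ on that half-space tends to zero.
The constant is uniform, because the coefficients of~$D$ do not depend on $(x,y)$ and the faces in the $s$-direction are fixed.
Replace~$W_j$ by zero on the outer side, and by its difference with its own mirror image on the inner side, reflecting the base point only.
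This changes~$W_j$ by~$o(1)$ in~$H^1$.
The cube is near at most one face of each opposite pair, and reflections in different coordinates commute.
Treating the faces in turn thus produces the required sections.

Since the coefficients of~$D_j$ converge locally uniformly to those of~$D$, the gauge condition yields
\[
\aabs{\chi F_j}^2
=(F_j,\chi DW_j)+o(1)
=\bigl(F_j,(D_j+2\mu\lambda)(\chi W_j)\bigr)+o(1)
=o(1).
\]
Finitely many such cutoffs cover~$\bar Q$, so this contradicts~\eqref{eq:mass}.
Hence~\eqref{eq:claim} holds, and lemma~\ref{lma:approx} is proved.
\qed

\end{document}
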